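\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HD}{\mathsf{HD}}
\newcommand{\Tam}{\mathsf{Tam}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\wVec}{\overline{\mathbf{w}}}
\newcommand{\uVec}{\overline{u}}
\newcommand{\vVec}{\overline{v}}
\newcommand{\alVec}{\overline{\alpha}}
\newcommand{\fh}{\hat{f}}

\title{Computational Concentration of Measure:\\ A Short Proof via Gambler's Ruin}
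\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a product space of dimension $n$, a set of measure $\eps$ lies within Hamming distance $O(\sqrt{n\ln(1/\eps\delta)})$ of all but a $\delta$ fraction of the points. Etesami, Mahloujifar and Mahmoody (SODA 2020) proved that a neighbor this close can be found with a membership oracle in time $\poly(n,1/\eps,1/\delta)$. Their theorem also covers weighted Hamming distance and online tampering with any discrete random process. We give a short, elementary proof of the theorem in this generality.

Our algorithm estimates no probabilities. In each round it draws one alternative to the incoming block and lets a game of gambler's ruin choose between the two. A single inequality, proved by symmetry and AM--GM, bounds both the number of changes and the running time. The algorithm makes $O(n^3/\eps\delta)$ membership queries.

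As an extension, we show that in product spaces the same procedure handles weights that depend on the entire input point. This is the algorithmic form of Talagrand's inequality that the original paper left open.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mu=\mu_1\times\dots\times\mu_n$ be a product measure and let $\cS$ be a set with $\mu(\cS)\ge\eps$. Concentration of measure \cite{Mar86,McD89,Tal95} says that, with probability $1-\delta$, a sample from $\mu$ can be moved into $\cS$ by changing $O(\sqrt{n\ln(1/\eps\delta)})$ coordinates. The classical proofs give no efficient way to find these changes.

Mahloujifar and Mahmoody \cite{MM19} asked for an algorithm that finds them using only samples from $\mu$ and membership queries to $\cS$. Such an algorithm yields efficient attacks on learners and on coin-tossing protocols. Building on \cite{KKR18}, they achieved $o(n)$ changes when $\eps=\omega(1/\sqrt n)$. Etesami, Mahloujifar and Mahmoody \cite{EMM20} then obtained the optimal bound for every $\eps$, with an algorithm called MUCIO.

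Two later works are closely related. Etesami, Gao, Mahloujifar and Mahmoody \cite{EGMM21} gave attacks with bias $\Omega(\eps k/\sqrt n)$ for any number $k$ of changes, including $k\ll\sqrt n$. Beigi, Etesami, Mahmoody and Najafi \cite{BEMN25} transport a product measure to a target measure by matching empirical samples one coordinate at a time. They bound the expected $\ell_p^p$ cost and deduce optimal computational concentration for Gaussians. For the general theorem of \cite{EMM20}, with its arbitrary processes, weights and worst-case budget, we know of no earlier proof simpler than the original one.

\subsection{Our Results}

We give a new proof of the main theorem of \cite{EMM20}. For product spaces, it reads as follows.

\begin{theorem}[Main result, product case]\label{thm:intro}
There is an algorithm that, given $\eps,\delta$, a sampler for a product measure $\mu$, and a membership oracle for a set $\cS$ with $\mu(\cS)\ge\eps$, maps $\uVec\gets\mu$ to a point $\vVec$ that lies in $\cS$ with probability at least $1-\delta$. It runs in time $\poly(n/\eps\delta)$ and never changes more than $3\sqrt{n\ln(1/\eps\delta)}$ coordinates.
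\end{theorem}

Theorem~\ref{thm:main} is the full version, for weighted distance and random processes. Its proof consists of Lemma~\ref{lem:duel} and Section~\ref{sec:main}. It uses only Markov's inequality, AM--GM, the bound $\cosh t\le e^{t^2/2}$, and optional stopping for a walk on a finite interval.

\subsubsection{Extensions}

\paragraph{Fewer queries.} The algorithm makes $O(n^3/\eps\delta)$ membership queries. With the parameters chosen in \cite{EMM20}, a single one of MUCIO's estimates takes more than $n^6$.

\paragraph{Weights that depend on the input.} Talagrand's inequality \cite{Tal95} allows the cost of changing a coordinate to depend on the whole input point. Whether this has an algorithmic counterpart is left open in \cite[Section 1.1.1]{EMM20}. Theorem~\ref{thm:tal} shows that it does. The proof of the main theorem does not use this extension.

\subsection{Technical Overview}

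\paragraph{Setting.} The algorithm fixes the blocks one at a time. Let $z$ be the prefix fixed so far, and let $\fh(z)$ be the probability that a random completion of $z$ lands in $\cS$. A \emph{trial} samples such a completion and tests it, so it is a coin with bias $\fh(z)$. Given the next block $u$, we must keep it or replace it.

\paragraph{The approach of \cite{EMM20} and its cost.} MUCIO estimates $\fh(z)$ and $\fh(z,u)$, searches for a block that nearly maximizes $\fh(z,\cdot)$, and compares these values in three cases. The estimates must have small multiplicative error, which is expensive when $\fh$ is small, so a fourth case aborts. The analysis carries five conditions on the approximate oracles through two Jensen-gap lemmas and an induction for the budget. A separate argument, using Azuma's inequality for approximate submartingales, shows that aborting is rare.

\subsubsection{Our Approach: A Duel Between Two Blocks}

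\paragraph{Main step 1: one challenger replaces the maximization.} Run trials from $z$ until one succeeds, and let $y$ be the next block of that trial. Put $a=\fh(z,u)$ and $b=\fh(z,y)$. We would like to
\[
\text{keep $u$ with probability } \min(1,a^2/b^2), \text{ and otherwise output $y$.}
\]
We track the potential $e^{t\cdot\#\text{replacements}}/\fh$. The law of $y$ is the law of $u$ reweighted by $b/\fh(z)$. After this weight is moved into the potential, $u$ and $y$ are i.i.d., and we may average over their two orders. With $s=\min(a,b)/\max(a,b)$, one round then multiplies the expected potential by at most the mean of
\[
s+\frac{e^t}{2}(1-s^2)\;=\;\cosh t-\frac{e^t}{2}\,(s-e^{-t})^2\;\le\;\cosh t .
\]
The rule does not depend on $t$. Taking $t>0$ bounds the number of changes. Taking $t=0$ bounds the mean of $1/\fh$, and with it the running time.

\paragraph{Main step 2: a random walk replaces the estimates.} Start a counter at $2$. Successful trials from $(z,y)$ raise it, and successful trials from $(z,u)$ lower it. The probability that it ever reaches $0$ is exactly $\min(1,a^2/b^2)$. Stopping the walk at height $4n$ changes this by at most $1/(2n)$, which costs a factor $e$ over all $n$ rounds.

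\paragraph{Origins of the ideas.} The potential is the one behind \cite[Claim 3.7]{EMM20}, and it goes back to Talagrand's inductive proofs \cite{Tal95}. Drawing a block from a successful random completion is the attack of Haitner and Omri \cite{HO14}, and is also used in \cite{BEMN25}. Keeping $u$ with probability $\min(1,a/b)$ would be a Metropolis--Hastings step \cite{Has70}, and would give a blockwise coupling with the conditioned measure in the spirit of Marton \cite{Mar86}. Huber \cite{Hub17} uses a gambler's ruin walk started at $1$ to simulate one coin from another, and the resulting approximations to the Metropolis rule appear in \cite{AVLR21}. What we add is the use of such a walk for tampering, the squared ratio, and the symmetry argument that the square makes possible.

\section{Preliminaries}

\paragraph{Notation on random processes.} Let $\wVec=(\w_1,\dots,\w_n)$ be a sequence of jointly distributed discrete random variables, called \emph{blocks}. We write $v_{\le i}$ for $(v_1,\dots,v_i)$. All prefixes considered have positive probability under $\wVec$. For a prefix $z$ of length less than $n$, we write $\w[z]$ for the law of the next block given $z$. An \emph{online sampler} is an oracle that returns a fresh sample from $\w[z]$ on input $z$.

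\begin{definition}[Online tampering]
An \emph{online tampering algorithm} acts in rounds $i=1,\dots,n$. In round $i$ it receives $u_i\gets\w[v_{\le i-1}]$ and outputs a block $v_i$ in the support of $\w[v_{\le i-1}]$. It has \emph{budget} $K$ under a distance $\mathsf d$ if $\mathsf d(\uVec,\vVec)\le K$ with probability $1$. The algorithm may keep counters between rounds, as the aborting, budget-limited algorithm of \cite{EMM20} does.
\end{definition}

\begin{definition}[Partial expectations and trials]
For a Boolean function $f$ on the support of $\wVec$, let $\fh(z)$ be the probability that $f(\wVec)=1$ given the prefix $z$. A \emph{trial from $z$} extends $z$ to length $n$ using the online sampler, and \emph{succeeds} if $f$ equals $1$ on the result. It succeeds with probability $\fh(z)$, and costs at most $n$ sampler calls and one query to $f$.
\end{definition}

The next lemma is the classical analysis of gambler's ruin, in the form we need.

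\begin{lemma}[Gambler's ruin]\label{lem:duel}
Let $a\ge0$ and $b>0$ with $a,b\le1$. A counter $c$ starts at $2$. In each step it increases by one with probability $b/2$, decreases by one with probability $a/2$, and otherwise stays put. It stops at $0$ or $4n$. Then the expected number of steps is at most $32n^2/b$, and the probability $q$ of stopping at $4n$ satisfies
\[
p\;\le\; q\;\le\; p+\frac1{2n},\qquad\text{where } p=\max(0,\,1-a^2/b^2).
\]
\end{lemma}

\begin{proof}
If $b\ge a$, each step raises $c^2$ in expectation by $(b-a)c+(a+b)/2\ge b/2$. If $a>b$, the same lower bound holds for $(4n-c)^2$. Both quantities stay in $[0,16n^2]$, which gives the bound on the number of steps.

Let $\sigma=a/b$ and $h(c)=1+\sigma+\dots+\sigma^{c-1}$, with $h(0)=0$. Since $b\,(h(c+1)-h(c))=a\,(h(c)-h(c-1))$, the value $h(c)$ is a bounded martingale. Hence
\[
q=\frac{h(2)}{h(4n)}=\frac1D,\qquad\text{where } D=1+\sigma^2+\sigma^4+\dots+\sigma^{4n-2}
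\]
is a sum of $2n$ terms. If $\sigma\ge1$, then $p=0$ and $D\ge 2n$. If $\sigma<1$, then $pD=1-\sigma^{4n}$, so $q-p=\sigma^{4n}/D$. This lies in $[0,1/(2n)]$ because every term of $D$ is at least $\sigma^{4n}$.
\end{proof}

\section{A Short Proof of Computational Concentration for Hamming Distance}\label{sec:main}

We now state and prove the general result, which is Theorem 3.2 of \cite{EMM20} with explicit constants.

\begin{definition}[Weighted Hamming distance]
For $\alVec\in\mathbb R_{\ge0}^n$, let $\HD_{\alVec}(\uVec,\vVec)=\sum_{i\,:\,u_i\ne v_i}\alpha_i$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\alVec\in\mathbb R^n_{\ge0}$ satisfy $\sum_i\alpha_i^2=n$.\footnote{Negative weights may be replaced by their absolute values. The algorithm uses the weights only to keep a running total. To avoid real arithmetic one can round them up to integers, which at most doubles $\|\alVec\|_2$ and so affects only the constant in the budget.} There is a uniform randomized online tampering algorithm $\Tam$ with the following guarantees. It is given $\eps,\delta\in(0,1]$, an online sampler for a process $\wVec$, and an oracle for a Boolean function $f$ with $\Pr[f(\wVec)=1]\ge\eps$.
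\begin{enumerate}
\item Its output satisfies $\Pr[f(\vVec)=1]\ge1-\delta$.
\item It has budget $3\sqrt{n\ln(1/\eps\delta)}$ under $\HD_{\alVec}$.
\item It makes at most $180n^3/(\eps\delta)$ trials and runs in time $\poly(N/\eps\delta)$, where $N$ is the bit length of a sample of $\wVec$.
\end{enumerate}
\end{theorem}

\begin{remark}[Product distributions]
When $\wVec$ is a product, $\w[z]$ depends only on the length of $z$. Then $\uVec$ is a sample of $\wVec$ and can be drawn in advance. Taking $\alpha_i=1$ and $f=\one_{\cS}$ gives Theorem~\ref{thm:intro}.
\end{remark}

\subsection{Tampering by Duels}

We first analyze an algorithm with no limit on its budget or time.

\begin{construction}[Online tampering by duels]\label{con:duel}
In round $i$, given the prefix $z=v_{\le i-1}$ and the block $u=u_i$, do the following.
\begin{enumerate}
\item (Challenger) Run trials from $z$ until one succeeds. Let $y$ be the $i$th block of that trial.
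\item (Duel) Set $c=2$. While $0<c<4n$, toss a fair coin.
\begin{itemize}
\item On heads, run a trial from $(z,y)$, and increase $c$ by one if it succeeds.
\item On tails, run a trial from $(z,u)$, and decrease $c$ by one if it succeeds.
\end{itemize}
\item (Output) If $c=0$, output $v_i=u$ and set $k_i=0$. Otherwise output $v_i=y$ and set $k_i=1$.
\end{enumerate}
\end{construction}

Both possible outputs are in the support of $\w[z]$, and $\HD_{\alVec}(\uVec,\vVec)\le\sum_i\alpha_ik_i$.

\begin{claim}[Analysis of Construction~\ref{con:duel}]\label{clm:all}
With probability $1$, the construction halts with $f(\vVec)=1$. It makes at most $90n^3/\eps$ trials in expectation, and for every $K\ge0$,
\[
\Pr\Big[\sum_{i}\alpha_ik_i>K\Big]\le\frac e\eps\cdot e^{-K^2/(2n)} .
\]
\end{claim}

We derive this from a statement about a single round.

\begin{claim}[One round]\label{clm:one}
Fix $z=v_{\le i-1}$ with $\fh(z)>0$. Round $i$ makes at most $33n^2/\fh(z)$ trials in expectation, and $\fh(z,v_i)>0$ with probability $1$. Moreover, for every real $t$,
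\[
\Ex\left[\frac{e^{tk_i}}{\fh(z,v_i)}\right]\le\Big(1+\frac1n\Big)\frac{\cosh t}{\fh(z)} .
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:all} using Claim~\ref{clm:one}]
Initially $\fh(\varnothing)\ge\eps$. By induction, every round halts and $\fh$ stays positive. At the end $\fh(\vVec)=f(\vVec)$ is Boolean, so it equals $1$.

Apply Claim~\ref{clm:one} in round $i$ with $t=\lambda\alpha_i$, conditioned on the earlier rounds. Using $(1+1/n)^n\le e$ and $\cosh t\le e^{t^2/2}$, we get, for all $0\le j\le n$ and $\lambda\ge0$,
\begin{equation}\label{eq:pot}
\Ex\left[\frac{\exp\big(\lambda\sum_{i\le j}\alpha_ik_i\big)}{\fh(v_{\le j})}\right]\le\frac e\eps\cdot e^{\lambda^2n/2}.
\end{equation}
For $j=n$ the denominator is $1$, and Markov's inequality with $\lambda=K/n$ gives the tail bound. For $\lambda=0$, inequality \eqref{eq:pot} says that $\Ex[1/\fh(v_{\le j})]\le e/\eps$. So the expected number of trials is at most $n\cdot33n^2\cdot e/\eps\le90n^3/\eps$.
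\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:one}]
Let $a=\fh(z,u)$ and $b=\fh(z,y)$. The challenger $y$ is independent of $u$, and by Bayes' rule it equals $x$ with probability $\Pr[\w[z]=x]\cdot\fh(z,x)/\fh(z)$. In particular $b>0$. Write $\Ex'$ for the expectation when $u$ and $y$ are instead two independent samples from $\w[z]$. Then, for every nonnegative $G$,
\begin{equation}\label{eq:tilt}
\fh(z)\cdot\Ex[G(u,y)]=\Ex'[\,b\cdot G(u,y)\,],
\end{equation}
where pairs with $b=0$ contribute $0$.

Given $u$ and $y$, the duel is the walk of Lemma~\ref{lem:duel}, and $k_i=1$ with the probability $q$ of that lemma. If $a=0$ then $q=1$, so $\fh(z,v_i)>0$ in all cases. By \eqref{eq:tilt} we have $\Ex[1/b]\le1/\fh(z)$. Thus Step~1 takes $1/\fh(z)$ trials in expectation, and Step~2 takes at most $32n^2/\fh(z)$.

For the main inequality, let $s=\min(a,b)/\max(a,b)$, with $s=1$ if $a=b=0$. The quantity $p$ of Lemma~\ref{lem:duel} is $p=(1-s^2)\one_{a<b}$. The lemma gives $1-q\le\min(1,a^2/b^2)$, and hence $(1-q)\,b/a\le s$. Therefore
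\begin{equation}\label{eq:point}
b\cdot\Ex\left[\frac{e^{tk_i}}{\fh(z,v_i)}\;\middle|\;u,y\right]=(1-q)\frac ba+qe^t\;\le\; s+e^tp+\frac{e^t}{2n},
\end{equation}
where the term $(1-q)\,b/a$ is absent if $a=0$. The right side is also defined, and nonnegative, when $b=0$.

Under $\Ex'$, swapping $u$ and $y$ preserves the distribution and the value of $s$. Also $1-s^2=0$ when $a=b$. Hence $\Ex'[p]=\frac12\Ex'[1-s^2]$, and \eqref{eq:tilt} and \eqref{eq:point} give
\[
\fh(z)\cdot\Ex\left[\frac{e^{tk_i}}{\fh(z,v_i)}\right]\le\Ex'\left[s+\frac{e^t}2(1-s^2)\right]+\frac{e^t}{2n}\le\cosh t+\frac{\cosh t}n .
\]
The last step uses the AM--GM inequality $s\le\frac12(e^ts^2+e^{-t})$, together with $e^t\le2\cosh t$.
\end{proof}

\subsection{Putting Things Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\eps\delta\ge1/4$, then $\eps+\delta\ge1$, so it suffices never to tamper. Otherwise, let
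\[
K=3\sqrt{n\ln(1/\eps\delta)}\qquad\text{and}\qquad T=180n^3/(\eps\delta).
\]
The algorithm $\Tam$ runs Construction~\ref{con:duel}, but gives up just before its number of trials would exceed $T$ or the total $\sum_i\alpha_ik_i$ would exceed $K$. After giving up it outputs $v_i=u_i$ in the current round and all later ones. Items 2 and 3 hold by design.

Run $\Tam$ and Construction~\ref{con:duel} on the same randomness. They agree, and so $f(\vVec)=1$, unless the construction exceeds one of the two limits. By Claim~\ref{clm:all} and Markov's inequality, this has probability at most
\[
\frac{90n^3}{\eps T}+\frac e\eps(\eps\delta)^{9/2}\;\le\;\frac\delta2+\frac{e\delta}{128}\;<\;\delta. \qedhere
\]
\end{proof}

\section{Computational Concentration for Input-Dependent Weights}

Construction~\ref{con:duel} never reads the weights. In a product space, this lets us choose them after seeing the entire input. Following Marton's approach to Talagrand's inequality \cite{Mar96}, we bound the sum of the squared replacement probabilities.

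\begin{theorem}[An algorithmic variant of Talagrand's inequality]\label{thm:tal}
Let $\wVec$ be a product distribution with $\Pr[f(\wVec)=1]\ge\eps$. Run Construction~\ref{con:duel} on $\uVec\gets\wVec$, giving up just before the number of trials would exceed $270n^3/(\eps\delta)$. Fix any function $\uVec\mapsto\alVec(\uVec)\in\mathbb R_{\ge0}^n$ with $\|\alVec(\uVec)\|_2^2\le n$. Then, with probability at least $1-\delta$,
\[
f(\vVec)=1\qquad\text{and}\qquad\HD_{\alVec(\uVec)}(\uVec,\vVec)\le5\sqrt{n\ln(9/\eps\delta)} .
\]
\end{theorem}

\begin{proof}
By Claim~\ref{clm:all}, the limit on trials is exceeded with probability at most $\delta/3$. So it suffices to show that the unlimited construction violates the distance bound with probability at most $2\delta/3$. Let $\ell=\ln(9/\eps\delta)$, and let $p_i,q_i$ be the values of $p,q$ in round $i$.

Consider one round, in the notation of the proof of Claim~\ref{clm:one}. Since $0\le p\le 1$, convexity gives $e^{p^2/6}\le1+p^2/5$. Also $s+p\le s+1-s^2\le 5/4$ and $p^2/4\le(1-s)^2\one_{a<b}$. Therefore
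\[
e^{p^2/6}\Big(s+p+\frac1{2n}\Big)\le s+p+\frac{p^2}4+\frac1n\le s+2(1-s)\one_{a<b}+\frac1n .
\]
By the symmetry between $u$ and $y$, the right side has mean $1+1/n$ under $\Ex'$. So \eqref{eq:tilt} and \eqref{eq:point} with $t=0$ give
\[
\Ex\big[e^{p_i^2/6}/\fh(z,v_i)\big]\le(1+1/n)/\fh(z).
\]
Iterating over the rounds yields $\Ex\big[\exp(\sum_ip_i^2/6)\big]\le e/\eps$. By Markov's inequality, $\sum_ip_i^2\le6\ell$ except with probability $\delta/3$.

Next condition on $\uVec$, which fixes $\alVec=\alVec(\uVec)$. Because $\wVec$ is a product, $\uVec$ can be drawn in advance, independently of the algorithm's coins and samples. Given $\uVec$, the earlier rounds and the $i$th challenger, the bit $k_i$ has mean $q_i$. Thus $X_i=\alpha_i(k_i-q_i)$ is a martingale difference sequence with $|X_i|\le\alpha_i$. Azuma's inequality \cite{Azu67} states that such a sequence satisfies $\Pr[\sum_iX_i>r]\le\exp(-r^2/(2\sum_i\alpha_i^2))$ for $r>0$. Hence $\sum_iX_i\le\sqrt{2n\ell}$ except with probability $e^{-\ell}\le\delta/3$.

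Outside these two bad events, $q_i\le p_i+1/(2n)$ and the Cauchy--Schwarz inequality give
\[
\sum_i\alpha_ik_i\le\sum_iX_i+\sum_i\alpha_ip_i+\frac1{2n}\sum_i\alpha_i\le\sqrt{2n\ell}+\sqrt{6n\ell}+\frac12\le5\sqrt{n\ell}. \qedhere
\]
\end{proof}

\begin{thebibliography}{EGMM21}

\bibitem[AVLR21]{AVLR21}
Sanket Agrawal, Dootika Vats, Krzysztof {\L}atuszy\'nski, and Gareth O. Roberts.
Optimal scaling of MCMC beyond Metropolis. arXiv:2104.02020, 2021.

\bibitem[Azu67]{Azu67}
Kazuoki Azuma.
Weighted sums of certain dependent random variables. \emph{T\^ohoku Mathematical Journal}, 19(3):357--367, 1967.

\bibitem[BEMN25]{BEMN25}
Salman Beigi, Omid Etesami, Mohammad Mahmoody, and Amir Najafi.
New algorithmic directions in optimal transport and applications for product spaces. In \emph{ISAAC}, 2025. arXiv:2509.21502.

\bibitem[EGMM21]{EGMM21}
Omid Etesami, Ji Gao, Saeed Mahloujifar, and Mohammad Mahmoody.
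Polynomial-time targeted attacks on coin tossing for any number of corruptions. In \emph{TCC}, 2021. Cryptology ePrint 2021/1464.

\bibitem[EMM20]{EMM20}
Omid Etesami, Saeed Mahloujifar, and Mohammad Mahmoody.
Computational concentration of measure: Optimal bounds, reductions, and more. In \emph{SODA}, 2020. Numbering follows arXiv:1907.05401.

\bibitem[Has70]{Has70}
W. K. Hastings.
Monte Carlo sampling methods using Markov chains and their applications. \emph{Biometrika}, 57(1):97--109, 1970.

\bibitem[HO14]{HO14}
Iftach Haitner and Eran Omri.
Coin flipping with constant bias implies one-way functions. \emph{SIAM Journal on Computing}, 43(2):389--409, 2014.

\bibitem[Hub17]{Hub17}
Mark Huber.
Optimal linear Bernoulli factories for small mean problems. \emph{Methodology and Computing in Applied Probability}, 2017. arXiv:1507.00843.

\bibitem[KKR18]{KKR18}
Yael Tauman Kalai, Ilan Komargodski, and Ran Raz.
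A lower bound for adaptively-secure collective coin-flipping protocols. In \emph{DISC}, 2018.

\bibitem[Mar86]{Mar86}
Katalin Marton.
A simple proof of the blowing-up lemma. \emph{IEEE Transactions on Information Theory}, 32(3):445--446, 1986.

\bibitem[Mar96]{Mar96}
Katalin Marton.
A measure concentration inequality for contracting Markov chains. \emph{Geometric and Functional Analysis}, 6(3):556--571, 1996.

\bibitem[McD89]{McD89}
Colin McDiarmid.
On the method of bounded differences. In \emph{Surveys in Combinatorics}, pages 148--188, 1989.

\bibitem[MM19]{MM19}
Saeed Mahloujifar and Mohammad Mahmoody.
Can adversarially robust learning leverage computational hardness? In \emph{ALT}, pages 581--609, 2019.

\bibitem[Tal95]{Tal95}
Michel Talagrand.
Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publications Math\'ematiques de l'IH\'ES}, 81:73--205, 1995.

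\end{thebibliography}

\end{document}
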